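\documentclass[11pt,a4paper]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumitem}
\allowdisplaybreaks[1]

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title{\bf\Large A short proof of two Kruskal-Katona type stability theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Mukherjee proved that a cancellative hypergraph, or a hypergraph without
expansions of cliques, is close to a complete multipartite hypergraph whenever its size is
nearly the largest that its shadow allows.
We give one short, self-contained proof of both theorems.
The partition is read off from a single clique of maximum weight, and no earlier
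extremal or stability theorem is used.
The proof works for hypergraphs of every size and gives a linear error term,
which is best possible when the uniformity is at least three.
\end{abstract}

\section{Introduction}\label{SEC:introduction}
We regard an $r$-graph $\cH$ as a family of $r$-element subsets, called edges, of a finite
vertex set $V(\cH)$. Its {\em shadow} $\partial\cH$ consists of the $(r-1)$-sets that lie
in at least one edge.
In the form given by Lov\'{a}sz~\cite{LO93}, the theorem of Kruskal~\cite{KR63} and
Katona~\cite{KA68} says that $|\partial\cH|=\binom{x}{r-1}$ with $x\ge r$ forces
$|\cH|\le\binom{x}{r}$.
Keevash~\cite{KE08} showed that if this bound is nearly attained, then almost all edges
lie inside some set of at most $\lceil x\rceil$ vertices.

Liu and Mubayi~\cite{LM21} found analogues of the inequality for two classes of hypergraphs
with forbidden subgraphs, and Liu and Mukherjee~\cite{LMk23} proved the analogues of
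Keevash's theorem. The purpose of this note is to give a simpler proof of the latter results.
Below, a {\em complete $\ell$-partite $r$-graph} on a set $V'$ is the family of all $r$-sets
that meet each part of a partition $V'=V_1\cup\cdots\cup V_\ell$ at most once.
We allow empty parts; this is harmless, as splitting a part only adds edges.

\subsection{Cancellative hypergraphs}
An $r$-graph is {\em cancellative} if it has no edges $A,B,C$ with $B\ne C$ and
$A\cup B=A\cup C$.
Bollob\'{a}s~\cite{BO74} determined the largest cancellative $3$-graph on $n$ vertices,
and Keevash and Mubayi~\cite{KM04} established stability for this problem.
For large $r$, complete $r$-partite $r$-graphs are no longer the largest
examples~\cite{SH96}.
If the size of the shadow is prescribed instead of the number of vertices, then they are
asymptotically optimal for every $r$: by~\cite{LM21}, a cancellative $r$-graph with
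$|\partial\cH|=x^{r-1}/r^{r-2}$ has at most $(x/r)^r$ edges.

\begin{theorem}[Liu--Mukherjee~\cite{LMk23}]\label{THM:cancellative}
Given $r\ge2$ and $\delta>0$, there are $\epsilon>0$ and $n_0$ with the following property.
If $x\ge n_0$ is real and $\cH$ is a cancellative $r$-graph with
\[
|\partial\cH|=\frac{x^{r-1}}{r^{r-2}}
\quad\text{and}\quad
|\cH|\ge(1-\epsilon)\left(\frac{x}{r}\right)^r,
\]
then all but at most $\delta x^r$ edges of $\cH$ belong to a complete $r$-partite $r$-graph
on a set $V'\subset V(\cH)$ with $|V'|\le\lceil x\rceil$.
\end{theorem}

\subsection{Expansion of cliques}
Call two vertices {\em adjacent} in $\cH$ if they are distinct and lie in a common edge,
and call a set {\em $2$-covered} if its vertices are pairwise adjacent.
Mubayi~\cite{MU06} extended Tur\'{a}n's theorem to the family $\cK_{\ell+1}^r$ of $r$-graphs
that have at most $\binom{\ell+1}{2}$ edges and contain a $2$-covered set of size $\ell+1$
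(see also Pikhurko~\cite{PI13}).
Thus $\cH$ is $\cK_{\ell+1}^r$-free exactly when all its $2$-covered sets have at most
$\ell$ vertices.
Generalizing an inequality of Fisher and Ryan~\cite{FR92}, Liu and Mubayi~\cite{LM21} showed
that such an $r$-graph has at most $\binom{\ell}{r}(x/\ell)^r$ edges if
$|\partial\cH|=\binom{\ell}{r-1}(x/\ell)^{r-1}$.

\begin{theorem}[Liu--Mukherjee~\cite{LMk23}]\label{THM:expansion}
Given $\ell\ge r\ge2$ and $\delta>0$, there are $\epsilon>0$ and $n_0$ with the following
property. If $x\ge n_0$ is real and $\cH$ is a $\cK_{\ell+1}^r$-free $r$-graph with
\[
|\partial\cH|=\binom{\ell}{r-1}\left(\frac{x}{\ell}\right)^{r-1}
\quad\text{and}\quad
|\cH|\ge(1-\epsilon)\binom{\ell}{r}\left(\frac{x}{\ell}\right)^r,
\]
then all but at most $\delta x^r$ edges of $\cH$ belong to a complete $\ell$-partite
$r$-graph on a set $V'\subset V(\cH)$ with $|V'|\le\lceil x\rceil$.
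\end{theorem}

Li, Liu and Zhang~\cite{LLZ25} have applied this result in spectral graph theory.

\subsection{A common generalization}
In~\cite{LMk23} the two theorems are proved separately.
Each proof begins with intermediate inequalities from~\cite{LM21} and passes to a set of
about $x$ vertices.
Theorem~\ref{THM:cancellative} then needs a further stability argument, by induction on $r$
from the Erd\H{o}s--Simonovits theorem~\cite{SI68}, while Theorem~\ref{THM:expansion} is
finished with the stability theorem of~\cite{MU06,PI13}.
Liu~\cite{LIU21} has short proofs of stability for $\cK_{\ell+1}^r$-free $r$-graphs and for
cancellative $3$-graphs, but they concern a prescribed number of vertices.
We know of no other proof of Theorems~\ref{THM:cancellative} and~\ref{THM:expansion}.

Our argument uses one property that the two classes share.
For $A\in\partial\cH$ write $N(A)=\{v\colon A\cup\{v\}\in\cH\}$.
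For $\ell\ge r\ge 2$, say that an $r$-graph $\cH$ is {\em $\ell$-admissible} if, for every
$A\in\partial\cH$, each $2$-covered subset of $N(A)$ has at most $\ell-r+1$ vertices.

\begin{theorem}\label{THM:main}
Let $\ell\ge r\ge2$ be integers, let $x>0$ and $\epsilon\ge0$ be real, and put
$M=\binom{\ell}{r}(x/\ell)^r$.
Every $\ell$-admissible $r$-graph $\cH$ with
$|\partial\cH|=\binom{\ell}{r-1}(x/\ell)^{r-1}$ satisfies $|\cH|\le M$.
If moreover $|\cH|\ge(1-\epsilon)M$, then all but at most $7r\ell^2\epsilon M$ edges of
$\cH$ belong to a complete $\ell$-partite $r$-graph on a set $V'\subset V(\cH)$ with
$|V'|\le\lceil x\rceil$.
\end{theorem}

Cancellative $r$-graphs are $r$-admissible, and $\cK_{\ell+1}^r$-free $r$-graphs are
$\ell$-admissible (Lemma~\ref{LEMMA:basic}).
Since $rM\le x^r$, Theorem~\ref{THM:main} gives Theorem~\ref{THM:expansion} with
$\epsilon=\delta/(7\ell^2)$, and its case $\ell=r$ gives Theorem~\ref{THM:cancellative}.
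No lower bound on $x$ is needed.

Two ingredients of the proof come from Liu and Mubayi~\cite[Sections~4 and~5]{LM21}.
One is the induction through links, which reduces the bound on $|\cH|$ to a bound on degree
sums over the shadow.
The other is to estimate these sums by means of a $2$-covered set $R$ that maximizes its
degree sum minus $z|R|$, where in their work $z$ is defined by an extremal condition.
What we add is an explicit value of $z$.
With this value the estimate takes a few lines, and its remainder term counts the sets
$A\in\partial\cH$ that have too few neighbors in $R$.
The partition can then be obtained from $R$ by the familiar device of coloring each vertex
by its non-neighbor in a clique.
As in~\cite{KE08,LMk23}, the set $V'$ consists of vertices of large degree.

Section~\ref{SEC:proof} contains the proof of Theorem~\ref{THM:main}, and
Section~\ref{SEC:remarks} shows that its error term has the right order for $r\ge3$.

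\section{Admissible hypergraphs}\label{SEC:proof}

\subsection{Preliminaries}\label{SUBSEC:prelim}
For a vertex $v$ let $L(v)=\{A\in\partial\cH\colon v\in N(A)\}$ be its {\em link} and
$d(v)=|L(v)|$ its degree. For a set $S$ of vertices let $\sigma(S)=\sum_{v\in S}d(v)$.
Sets with at most one vertex count as $2$-covered. Directly from the definitions,
\begin{align}\label{equ:extend}
\text{if $A\in\partial\cH$ and $T\subset N(A)$ is $2$-covered, then $A\cup T$ is $2$-covered,}
\end{align}
and $|A\cup T|=r-1+|T|$.

\begin{lemma}\label{LEMMA:basic}
Let $\ell\ge r\ge2$ and let $\cH$ be an $r$-graph.
\begin{enumerate}[label=(\alph*)]
\item If $\cH$ is cancellative, then it is $r$-admissible.
\item If $\cH$ is $\cK_{\ell+1}^r$-free, then it is $\ell$-admissible.
\item If $\cH$ is $\ell$-admissible and $r\ge3$, then each link $L(v)$ is an
$(\ell-1)$-admissible $(r-1)$-graph.
\end{enumerate}
\end{lemma}
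\begin{proof}[Proof of Lemma~\ref{LEMMA:basic}]
If distinct vertices $u,v\in N(A)$ lie in an edge $C$, then
$C\cup(A\cup\{u\})=C\cup(A\cup\{v\})$. This proves (a), and (b) follows
from~\eqref{equ:extend}.
For (c), the neighborhood of $A'\in\partial L(v)$ in $L(v)$ is $N(A'\cup\{v\})$,
vertices adjacent in $L(v)$ are adjacent in $\cH$, and $(\ell-1)-(r-1)=\ell-r$.
\end{proof}

For the rest of this section $\cH$ is a nonempty $\ell$-admissible $r$-graph on $V$, and we
assume, as we may, that it has no isolated vertices.
With $x$ and $M$ as in Theorem~\ref{THM:main}, put
\[
k=\ell-r+1,\qquad y=\frac{x}{\ell},\qquad
s=|\partial\cH|=\binom{\ell}{r-1}y^{r-1},\qquad D=\binom{\ell-1}{r-1}y^{r-1}.
\]
Here $D$ is the degree in a complete $\ell$-partite $r$-graph with parts of size $y$.
We have
\begin{align}\label{equ:identities}
\ell D=ks,\qquad xD=rM,\qquad (r-1)s=x\binom{\ell-1}{r-2}y^{r-2}.
\end{align}
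Choose a random vertex by picking first $A\in\partial\cH$ and then an element of $A$, both
uniformly, and let $p_v$ be the probability of obtaining $v$. Set
\[
a_v=\left(d(v)/D\right)^{1/(r-1)},
\]
and let $a$ be the value of $a_v$ at the random vertex.

Finally, give each set $S\subset V$ the {\em weight}
\[
w(S)=\sum_{v\in S}\left(d(v)-\frac{D^2}{s}\right).
\]
Fix a set $R$ of maximum weight among the $2$-covered sets with at most $\ell$ vertices.
By admissibility, $|N(A)\cap R|\le k$ for all $A\in\partial\cH$. Let
\[
\cB=\{A\in\partial\cH\colon |N(A)\cap R|<k\}.
\]

\subsection{Proof of Theorem~\ref{THM:main}}
The first lemma below bounds $|\cH|$ and $|\cB|$ at the same time, the second provides the
partition, and the third provides the set $V'$.

\begin{lemma}\label{LEMMA:inequality}
The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item $\displaystyle \EE[a^{r-1}]\le1-\frac{(r-1)|\cB|}{\ell^2D}$.
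\item $a_v^{r-2}\le xp_v$ for every $v\in V$.
\item $\displaystyle \frac{|\cH|}{M}\le\EE[a]\le1-\frac{|\cB|}{\ell^2D}$.
In particular, $|\cH|\le M$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{LEMMA:coloring}
If an edge $E$ contains no member of $\cB$, then for each $v\in E$ exactly one vertex
$u_v\in R$ is not adjacent to $v$, and the $r$ vertices $u_v$ are distinct.
\end{lemma}

No vertex is adjacent to itself, so $u_v=v$ when $v\in R$.

\begin{lemma}\label{LEMMA:vertex-set}
If $|\cH|\ge(1-\epsilon)M$, then some $V'\subset V$ satisfies $|V'|\le\lceil x\rceil$ and
$\sigma(V\setminus V')\le6r^3\epsilon M$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{THM:main} using
Lemmas~\ref{LEMMA:inequality}--\ref{LEMMA:vertex-set}]
Lemma~\ref{LEMMA:inequality}(c) gives $|\cH|\le M$.
If $|\cH|\ge(1-\epsilon)M$, it also gives $|\cB|\le\epsilon\ell^2D$.
Take $V'$ from Lemma~\ref{LEMMA:vertex-set}.
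Delete the edges that are not contained in $V'$, and then those that contain a member of $\cB$.
Each member of $\cB$ lies in at most $\lceil x\rceil-1<x$ edges inside $V'$, so
by~\eqref{equ:identities} the number of deleted edges is at most
\[
6r^3\epsilon M+\epsilon\ell^2Dx=(6r^3+r\ell^2)\epsilon M\le7r\ell^2\epsilon M.
\]
If a vertex of $V'$ is adjacent in $\cH$ to all of $R$ except for exactly one vertex $u$,
give it the color $u$. Color the other vertices of $V'$ with any one of the $\ell$ available
colors, adding dummy colors if $|R|<\ell$.
By Lemma~\ref{LEMMA:coloring}, every remaining edge receives $r$ different colors.
\end{proof}

\subsection{Proof of Lemma~\ref{LEMMA:inequality}}
\begin{proof}[Proof of Lemma~\ref{LEMMA:inequality}]
We start with (a). Let $A\in\partial\cH$.
By~\eqref{equ:extend}, the disjoint union $A\cup(N(A)\cap R)$ is $2$-covered and has at most
$r-1+k=\ell$ vertices. Its weight is therefore at most $w(R)$, which means that
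\[
w(A)\le w(R\setminus N(A)).
\]
Sum this over $A$. A vertex $v$ lies outside $N(A)$ for exactly $s-d(v)$ sets
$A\in\partial\cH$, so
\[
\sum_{A\in\partial\cH}\sigma(A)-(r-1)D^2
\le\sum_{v\in R}\left(d(v)-\frac{D^2}{s}\right)(s-d(v))
\le\frac{(s-D)^2}{s}\,\sigma(R).
\]
The last step uses the identity $(t-D^2/s)(s-t)=t(s-D)^2/s-(t-D)^2$, which is the reason for
our choice of weight.
Now $s-D=(r-1)s/\ell$ and
\[
\sigma(R)=\sum_{A\in\partial\cH}|N(A)\cap R|\le ks-|\cB|=\ell D-|\cB|.
\]
Consequently
\[
\EE[a^{r-1}]=\frac{\sum_{A\in\partial\cH}\sigma(A)}{(r-1)sD}
\le\frac{k}{\ell}+\frac{r-1}{\ell}\left(1-\frac{|\cB|}{\ell D}\right)
=1-\frac{(r-1)|\cB|}{\ell^2D}.
\]

We prove (b) and (c) together by induction on $r$, for all $\ell\ge r$.
If $r=2$, then $x=s=|V|$ and $p_v=1/x$, so (b) holds.
Let $r\ge3$. The link $L(v)$ is $(\ell-1)$-admissible and has
$d(v)=\binom{\ell-1}{r-1}(a_vy)^{r-1}$ edges.
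Applying (c) to $L(v)$ shows that
\[
|\partial L(v)|\ge\binom{\ell-1}{r-2}(a_vy)^{r-2}.
\]
Exactly $|\partial L(v)|$ members of $\partial\cH$ contain $v$, so
$p_v=|\partial L(v)|/((r-1)s)$, and (b) follows from~\eqref{equ:identities}.

For every $r\ge2$, statement (b) and $rM=xD$ give
\[
\frac{|\cH|}{M}=\frac{\sigma(V)}{xD}=\frac1x\sum_{v\in V}a_v^{r-1}
\le\sum_{v\in V}p_va_v=\EE[a].
\]
The other inequality in (c) follows from (a) and Bernoulli's inequality
$a^{r-1}\ge1+(r-1)(a-1)$.
\end{proof}

\subsection{Proof of Lemma~\ref{LEMMA:coloring}}
\begin{proof}[Proof of Lemma~\ref{LEMMA:coloring}]
For $v\in E$ let $T_v=N(E\setminus\{v\})\cap R$, so that $|T_v|=k$. Observe that
\begin{align}\label{equ:adjacent}
\text{every vertex of $T_{v'}$ is adjacent to every $v\in E\setminus\{v'\}$.}
\end{align}
Some $u_v\in T_v$ is not adjacent to $v$, for otherwise $T_v\cup\{v\}$ would be a $2$-covered
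subset of $N(E\setminus\{v\})$ with $k+1$ vertices.
By~\eqref{equ:adjacent}, $u_v\notin T_{v'}$ whenever $v'\ne v$.
Hence the vertices $u_v$ are distinct, and for each $v'\in E$,
\[
T_{v'}\subset R\setminus\{u_v\colon v\in E\setminus\{v'\}\}.
\]
The set on the right has at most $\ell-(r-1)=k$ elements, so the two sets are equal.
It follows that for fixed $v\in E$ the sets $T_{v'}$ with $v'\ne v$ cover
$R\setminus\{u_v\}$. By~\eqref{equ:adjacent}, $v$ is adjacent to every vertex of
$R\setminus\{u_v\}$.
\end{proof}

\subsection{Proof of Lemma~\ref{LEMMA:vertex-set}}
\begin{proof}[Proof of Lemma~\ref{LEMMA:vertex-set}]
If $r=2$, then $|V|=x$ and we take $V'=V$. So let $r\ge3$.
By Lemma~\ref{LEMMA:inequality} we have $\EE[a]\ge1-\epsilon$ and
$\EE[a^2]\le\EE[a^{r-1}]^{2/(r-1)}\le1$. Therefore
\begin{align}\label{equ:moments}
\EE[1-a]\le\epsilon\quad\text{and}\quad\EE[(1-a)^2]\le2\epsilon.
\end{align}
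Let $U=\{v\in V\colon a_v\ge1-1/r\}$.
For $v\notin U$, Lemma~\ref{LEMMA:inequality}(b) gives $d(v)=Da_v^{r-1}\le xDp_v=rMp_v$.
So Markov's inequality and~\eqref{equ:moments} yield
\[
\sigma(V\setminus U)\le rM\cdot\mathbb{P}(a<1-1/r)\le2r^3\epsilon M.
\]

To bound $|U|$, let $g(t)=1+(r-2)(1-t)+2(r-1)(r-2)(1-t)^2$.
For $t\ge1-1/r$ we have $t^{-r}\le4$, and Taylor's theorem at $1$ gives $t^{2-r}\le g(t)$.
For smaller $t$ we have $g(t)>0$.
Thus Lemma~\ref{LEMMA:inequality}(b) and~\eqref{equ:moments} imply
\[
|U|\le x\sum_{v\in U}p_va_v^{2-r}\le x\,\EE[g(a)]\le(1+4r^2\epsilon)x.
\]
Let $V'$ consist of the $\min\{|U|,\lceil x\rceil\}$ vertices of $U$ with the largest degrees.
The discarded vertices form at most a $4r^2\epsilon$ fraction of $U$ and have the smallest
degrees in $U$, so
$\sigma(U\setminus V')\le4r^2\epsilon\,\sigma(U)\le4r^2\epsilon\cdot r|\cH|\le4r^3\epsilon M$.
Adding this to the bound on $\sigma(V\setminus U)$ finishes the proof.
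\end{proof}

\section{Concluding remarks}\label{SEC:remarks}
For $r\ge3$ the linear dependence on $\epsilon$ in Theorem~\ref{THM:main} cannot be improved,
even within the two original classes.
Fix a rational $0<t\le1/2$, let $q$ be a large integer with $tq$ integral, and let $\cH$ be the
complete $\ell$-partite $r$-graph on $n=\ell q$ vertices with parts of sizes
$(1+t)q,(1-t)q,q,\ldots,q$.
It is $\cK_{\ell+1}^r$-free, and it is cancellative when $\ell=r$.
The number of $j$-sets that meet each part at most once is
$\bigl(\binom{\ell}{j}-t^2\binom{\ell-2}{j-2}\bigr)q^j$.
Taking $j=r-1$ gives $x\le(1-t^2/\ell^2)n$, and then taking $j=r$ gives $|\cH|\ge(1-t^2)M$.
Any set of at most $\lceil x\rceil$ vertices misses at least $t^2n/\ell^2-1$ vertices,
each of degree at least $(q/2)^{r-1}$.
So with $\epsilon=t^2$ one has to delete at least $c\epsilon M$ edges, where $c>0$ depends only
on $\ell$ and $r$. We have not tried to optimize the constant $7r\ell^2$.

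The case $\ell=r$ of Theorem~\ref{THM:main} uses less than cancellativity.
An $r$-graph is $r$-admissible as soon as it has no edges $A,B,C$ with $|A\cap B|=r-1$ and
$A\triangle B\subset C$, so Theorem~\ref{THM:cancellative} remains true under this weaker
assumption.

\begin{thebibliography}{99}

\bibitem{BO74}
B.~Bollob\'{a}s.
Three-graphs without two triples whose symmetric difference is contained in a third.
{\em Discrete Math.}, 8:21--24, 1974.

\bibitem{FR92}
D.~C. Fisher and J.~Ryan.
Bounds on the number of complete subgraphs.
{\em Discrete Math.}, 103:313--320, 1992.

\bibitem{KA68}
G.~O.~H. Katona.
A theorem of finite sets.
In {\em Theory of Graphs (Proc. Colloq., Tihany, 1966)}, pages 187--207. Academic Press, 1968.

\bibitem{KE08}
P.~Keevash.
Shadows and intersections: stability and new proofs.
{\em Adv. Math.}, 218:1685--1703, 2008.

\bibitem{KM04}
P.~Keevash and D.~Mubayi.
Stability theorems for cancellative hypergraphs.
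{\em J. Combin. Theory Ser. B}, 92:163--175, 2004.

\bibitem{KR63}
J.~B. Kruskal.
The number of simplices in a complex.
In {\em Mathematical Optimization Techniques}, pages 251--278. Univ. of California Press, 1963.

\bibitem{LLZ25}
Y.~Li, H.~Liu, and S.~Zhang.
An edge-spectral Erd\H{o}s-Stone-Simonovits theorem and its stability.
arXiv:2508.15271, 2025.

\bibitem{LIU21}
X.~Liu.
New short proofs to some stability theorems.
{\em European J. Combin.}, 96, 2021. arXiv:1903.01606.

\bibitem{LM21}
X.~Liu and D.~Mubayi.
The feasible region of hypergraphs.
{\em J. Combin. Theory Ser. B}, 148:23--59, 2021. arXiv:1911.02090.

\bibitem{LMk23}
X.~Liu and S.~Mukherjee.
Stability theorems for some Kruskal-Katona type results.
{\em European J. Combin.}, 110, 2023. arXiv:2006.04848.

\bibitem{LO93}
L.~Lov\'{a}sz.
{\em Combinatorial Problems and Exercises}.
North-Holland, second edition, 1993.

\bibitem{MU06}
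D.~Mubayi.
A hypergraph extension of Tur\'{a}n's theorem.
{\em J. Combin. Theory Ser. B}, 96:122--134, 2006.

\bibitem{PI13}
O.~Pikhurko.
Exact computation of the hypergraph Tur\'{a}n function for expanded complete $2$-graphs.
{\em J. Combin. Theory Ser. B}, 103:220--225, 2013.

\bibitem{SH96}
J.~B. Shearer.
A new construction for cancellative families of sets.
{\em Electron. J. Combin.}, 3, 1996.

\bibitem{SI68}
M.~Simonovits.
A method for solving extremal problems in graph theory, stability problems.
In {\em Theory of Graphs (Proc. Colloq., Tihany, 1966)}, pages 279--319. Academic Press, 1968.

\end{thebibliography}
\end{document}
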